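\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\def\LC{\mathcal{L}}
\def\WC{\mathcal{W}}
\def\R{\mathbf{R}}
\def\1{\mathbf{1}}
\def\al{\alpha}
\def\be{\beta}
\def\ga{\gamma}
\def\ka{\kappa}
\def\la{\lambda}
\def\ep{\epsilon}
\def\ve{\varepsilon}
\def\Law{\mathrm{Law}\,}
\newcommand{\Pf}{\par\noindent{\em Proof. }}

\newtheorem{prop}{Proposition}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}

\begin{document}
\title{OPTIMAL RATES OF CONVERGENCE IN TOTAL VARIATION FOR POSITION DEPENDENT CONTINUOUS-TIME RANDOM WALKS (CTRW)}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We bound the total variation distance between a continuous-time random walk (CTRW), whose jumps and waiting times depend on each other and on the current position, and its limit, a stable-like process subordinated by hitting times. If the tails approach the stable ones with exponent $\ga$, the distance is $O(\tau^\ga)$ for $\ga<1$ and $O(\tau\ln(1/\tau))$ for $\ga=1$, where $1/\tau$ is the typical number of jumps. Both orders are optimal. Lipschitz coefficients suffice, and the limit may jump simultaneously in space and time.
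\end{abstract}

\paragraph{Running Head:} Optimal rates for CTRW.

\section{Introduction}

Let $\al\in(0,2)$, $\be\in(0,1)$, and let $p(z;dy\,dv)$, $z=(x,u)$, be a measurable family of probability laws on $\R^d\times\R_+$, symmetric in $y$. Consider the Markov chain $(Y^\tau,V^\tau)(n)$ that starts at $z_0=(x_0,0)$ and moves from $z$ to $z+(\tau^{1/\al}y,\tau^{1/\be}v)$, the pair $(y,v)$ being drawn from $p(z)$. Put $n(t)=\min\{n:V^\tau(n)>t\}$. The processes
\[
X_0^\tau(t)=Y^\tau(n(t)-1),\qquad X_1^\tau(t)=Y^\tau(n(t))
\]
are the CTRW in which each jump follows, respectively precedes, its waiting time. Such walks go back to \cite{MW}. For constant $p$ their scaling limits were found in \cite{MS} and \cite{BMS}. Position dependent $p$ were treated by Kolokoltsov \cite{Ko}. His main result (Theorem 5.1 there) states, for three times differentiable coefficients, that $X_1^\tau(t)$ converges weakly to $Y(Z(t))$, where $(Y,V)$ is a stable-like process and $Z$ is the hitting time process of $V$. Convergence in the Skorokhod space, for more general limits, was obtained in \cite{SH} and \cite{MSt}.

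These theorems give no rate. Rates are known when the clock has i.i.d.\ increments and is independent of the spatial motion. Double array schemes were studied in \cite{BKK}. Pointwise bounds for densities were proved in \cite{KKM} for an exactly stable clock, the jumps in the case $\al<2$ being exactly stable too. Rates for smooth test functions and waiting times with exact power tails were given in \cite{Ko23}, and extended in \cite{SK} to diffusions with unbounded coefficients. For total variation rates with a fixed number of i.i.d.\ summands see \cite{LXY}. To our knowledge no rate was available in the setting of \cite{Ko}, where conditioning on the clock does not reduce the problem to the spatial motion.

Here we find the optimal rate in that setting. Let the coefficients be Lipschitz and let
\[
0<\ga\le\ga_*=\min(1,\,2/\al-1,\,1/\be-1).
\]
Suppose that the tails of $p$ at $|y|^\al=n$ and at $v^\be=n$ agree with the stable ones up to a relative error $O(n^{-\ga})$, and that a long wait comes with a jump $|y|^\al>n$ with conditional probability $O(n^{-\ga})$. Corollary \ref{cormain} gives the exact conditions. Then the limits $X_\iota(t)$, $\iota=0,1$, satisfy for $0<t\le T$
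\begin{equation}\label{intro}
\|\Law X^\tau_\iota(t)-\Law X_\iota(t)\|\le
\begin{cases}C(\tau/t^\be)^\ga,&\ga<1,\\ C(\tau/t^\be)\ln(2+t^\be/\tau),&\ga=1,\end{cases}
\end{equation}
in total variation. Neither order can be improved, for any admissible $d,\al,\be,\ga$. The general theorem also covers H\"older coefficients, lattice walks (with H\"older test functions) and limits whose components jump simultaneously.

We compare the Green measures of the two space-time processes, one dyadic frequency block at a time. Dyadic blocks and commutators are standard tools \cite{BCD}, used for stable-like generators for instance in \cite{CZZ}. Besov regularity of laws is obtained by freezing coefficients in \cite{DF}. The formula that expresses the limit through the Green measure is from \cite{MSt}. It contains the singular factor $(t-u)^{-\be}$, and our main device is to use this factor as a weight. It is exactly the weight that jumps with tail $v^{-\be}$ preserve without any local regularity, so no strong renewal theorem is needed.

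Section 2 contains a priori estimates for the limiting generator. In Section 3 they are applied to the Green measure of the walk. Section 4 deals with the step that crosses the level $t$. The main results and their optimality are proved in Section 5.

We use the following notations. Points of $\R^{d+1}$ are $z=(x,u)$, increments are $h=(y,v)$, and
\[
\Lambda_rh=(r^{1/\al}y,r^{1/\be}v),\qquad \rho(h)=|y|^\al+|v|^\be .
\]
The image of a measure or distribution $K$ under $\Lambda_r$ is $K_{[r]}$, and the same symbol is used in each factor of $\R^d\times\R$. Integrable functions are identified with measures. We write $\|m\|$ for the total variation, $\|f\|$ for the sup-norm, and $(f,m)=\int f\,dm$. For a kernel $K(z;dh)$ we put $K^\star m=\int K(z)*\delta_z\,m(dz)$. Data given for $u\ge0$ are extended to $u<0$ by their values at $u=0$. Constants $c,C>0$ do not depend on $\tau$, $x_0$, $t\le T$ or the test function.

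\section{Estimates for position dependent stable generators}

Fix $0<\theta\le\min(1,1/\al)$. Let $\nu(z)$ be measures on $(\R^d\times\R_+)\setminus\{0\}$, symmetric in $y$. The following is assumed throughout.

\medskip\noindent{\bf (A)} $\nu(z)_{[r]}=r\nu(z)$ for $r>0$, and for all $z,z'$ and all unit vectors $k$
\begin{gather*}
\nu(z;\rho>1)\le C,\qquad |\nu(z)-\nu(z')|(\rho>1)\le C\rho(z-z')^\theta,\\
\int(1-\cos(k,h))\,\nu(z;dh)\ge c .
\end{gather*}
By homogeneity the $v$-marginal of $\nu(z)$ on $\{v>0\}$ is $w(z)v^{-1-\be}dv$, with $c\le w\le C$. Put
\[
A(z)g=\int\Big(\frac{g(y,v)+g(-y,v)}2-g(0)\Big)\nu(z;dh),\qquad \LC g(z)=A(z)g(z+\cdot),
\]
so that $\LC^\star=A^\star$. The generator of \cite{Ko} is the case
\begin{equation}\label{axes}
\nu=\nu^Y\otimes\delta_0+\delta_0\otimes\nu^V,\quad \nu^Y=S(z,y/|y|)\frac{dy}{|y|^{d+\al}},\quad \nu^V=w(z)\frac{dv}{v^{1+\be}} .
\end{equation}
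If $S,w$ are bounded and Lipschitz in $z$, $w\ge c$, and $\int|(k,s)|^\al S(z,s)\,ds\ge c$ for unit $k\in\R^d$, then (A) holds with $\theta=\min(1,1/\al)$.

For a linear functional $K$ on functions on $\R^d\times\R_+$ put
\[
\langle K\rangle=\sup_{a\ge0}\sup_g\,(1+a)^\be|Kg|,
\]
where $g$ vanishes for $v<a$ and its derivatives of orders $0,\dots,3$ are bounded by one. If these derivatives of an arbitrary $g$ are bounded by $M_1$ for $v\le a/2$ and by $M_2$ everywhere, a smooth cutoff in $v$ gives
\begin{equation}\label{cut}
|Kg|\le C\langle K\rangle\,(M_1+M_2(1+a)^{-\be}).
\end{equation}
By (A), $\langle A(z)\rangle\le C$ and $\langle A(z)-A(z')\rangle\le C\rho(z-z')^\theta$.

Let $\WC$ be the class of weights $W(u)=1+b(\ep+|u-a|)^{-\be}$ with $b,\ep>0$, $a\in\R$. Put
\[
\|m\|_W=\int W(u)|m|(dz),\qquad N_W(K)=\sup_u\int\frac{W(u+v)}{W(u)}|K|(dh),
\]
and $N=\sup_{W\in\WC}N_W$. Then $\|K^\star m\|_W\le\sup_zN_W(K(z))\|m\|_W$. The norm $N$ is submultiplicative under convolution and invariant under dilations. Let $\tilde W$ be $W$ with $\ep+1$ in place of $\ep$. Since $\be<1$, every Schwartz function $\psi$ satisfies
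\begin{equation}\label{W1}
\int(1+\rho(h))|\psi(h)|\,W(u+v)\,dh\le C_\psi\tilde W(u).
\end{equation}
In particular $N(\psi)\le C_\psi$ and $N(\rho^\theta\psi_{[r]})\le C_\psi r^\theta$. Constants $C_\psi$ are uniform over bounded subsets of the Schwartz space.

\begin{prop}\label{pker}
(i) $N(K*\psi)\le C_\psi\langle K\rangle$.

(ii) If kernels $Q,H$ satisfy $N_W(Q(z+h)-Q(z))\le\omega(h)$, then
\[
\|Q^\star H^\star m-(Q*H)^\star m\|_W\le\sup_zN_W(\omega H(z))\,\|m\|_W .
\]
In particular, if $\omega=M\rho^\theta$, the commutator of $Q^\star$ with the convolution by $\psi_{[r]}$ has norm at most $C_\psi Mr^\theta$.
\end{prop}

\Pf (i) By translation we may take $u=0$ in the definition of $N_W$. For compactly supported $q$ with $|q|\le W$ we have $(q,K*\psi)=Kg$, where $g=\int\psi(h)q(\cdot+h)\,dh$. By \eqref{W1} the derivatives of $g$ are bounded by $C\tilde W$. Apply \eqref{cut} with $|a|$ in place of $a$, $M_1=CW(0)$ and $M_2=C(1+b(1+\ep)^{-\be})$. Since $(1+\ep)(1+|a|)\ge\ep+|a|$, we get $|Kg|\le C\langle K\rangle W(0)$.

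(ii) The difference equals $\iint(Q(z+h)-Q(z))*\delta_{z+h}\,H(z;dh)\,m(dz)$.

\medskip
As $A(z)_{[r]}=rA(z)$, part (i) yields
\begin{equation}\label{NA}
N(A(z)*\psi_{[r]})\le\frac{C_\psi}r,\qquad N((A(z)-A(z'))*\psi_{[r]})\le\frac{C_\psi}r\,\rho(z-z')^\theta .
\end{equation}

Choose even Schwartz functions $\phi^Y$ on $\R^d$ and $\phi^V$ on $\R$ such that $\hat\phi^Y(\xi)$ is $1$ for $|\xi|^\al\le1$ and $0$ for $|\xi|^\al\ge2$, and likewise for $\hat\phi^V(\eta)$ with $|\eta|^\be$. Let $\phi=\phi^Y\otimes\phi^V$ and let $I_r$ be the convolution by $\phi_{[r]}$. For $r_0\le1$ put
\[
r_j=2^{-j}r_0,\qquad \la=1/r_0,\qquad \Delta_0=I_{r_0},\qquad \Delta_j=I_{r_j}-I_{r_{j-1}} .
\]
Let $\varphi_j^k$, $0\le k\le3$, be the kernel of $\sum_{|i-j|\le k}\Delta_i$. Then $\varphi_j^{k+1}*\varphi_j^k=\varphi_j^k$. Moreover $\varphi_j^k=\psi_{[r_j]}$ with $\psi$ from a fixed finite set, and $\hat\psi$ vanishes near the origin if $j>k$.

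\begin{theorem}\label{tapr}
If $r_0$ is small enough, then for all finite signed measures $m$ and all $W\in\WC$ the distribution $e=(\la-\LC^\star)m$ satisfies
\begin{gather}
\|\Delta_jm\|_W\le Cr_j\|\Delta_je\|_W+Cr_j^\theta\|m\|_W,\label{S1}\\
\sum_jr_j^s\|\Delta_jm\|_W\le C\sum_jr_j^{1+s}\|\Delta_je\|_W,\qquad s=0,\ \theta,\label{S2}
\end{gather}
with $C$ independent of $r_0$ and $W$.
\end{theorem}

\Pf {\em Step 1.} Let $\Pi=\Pi(z)$ be the law at time one of the L\'evy process with the frozen generator $A(z)$. Its law at time $s$ is $\Pi_{[s]}$. As in \cite{SSW}, write $\Pi=\Pi'*\Pi''$, separating the jumps with $\rho\le1$ from the others. By (A), $|\hat\Pi'(\xi,\eta)|\le Ce^{-c\rho(\xi,\eta)}$, and the derivatives of the exponent of $\hat\Pi'$ grow at most polynomially. So $\Pi'$ stays in a bounded subset of the Schwartz space. The second component of $\Pi$ is $\be$-stable with bounded intensity, so $\langle\Pi''\rangle\le C$. By Proposition \ref{pker}(i), each derivative of $\Pi$ has bounded $N$-norm.

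If $\hat\psi$ vanishes near the origin, $\psi$ is the bi-Laplacian of a Schwartz function. For $s\ge1$ each derivative of $\Pi_{[s]}$ gains at least a factor $s^{-1/2}$. Hence $N(\Pi_{[s]}*\psi)\le C\min(1,s^{-2})$. It follows that the frozen resolvent $U(z)=\int_0^\infty e^{-\la s}\Pi_{[s]}\,ds$ satisfies $N(U(z)*\varphi_j^k)\le Cr_j$. (For $j\le k$ use $N(U)\le C/\la$ instead.)

{\em Step 2.} Put $H(z)=(\la\delta_0-A(z))*\varphi_j^1$ and $Q(z)=U(z)*\varphi_j^2$, so that $Q*H=\varphi_j^1$. The resolvent identity gives
\[
Q(z)-Q(z')=(U(z)*\varphi_j^3)*(U(z')*\varphi_j^3)*((A(z)-A(z'))*\varphi_j^2),
\]
whence $N(Q(z)-Q(z'))\le Cr_j\min(1,\rho(z-z')^\theta)$. We claim that for $M\ge1$
\begin{equation}\label{tight}
r_jN(\min(1,\rho^\theta)H(z))\le C_Mr_0^\theta+CM^{-1/2}.
\end{equation}
After dilation the left side is $N(\min(1,(r_j\rho)^\theta)(\la r_j\delta_0-A(z))*\psi)$. Remove from $-A(z)$ the measure $-\1_{\rho>M}\nu(z)$. What remains, convolved with $\psi$, is a Schwartz function uniformly in $z,j$, and contributes at most $C_Mr_0^\theta$. By \eqref{W1} the removed part contributes at most $C\sup_W\int_{\rho>M}\tilde W(v)\nu(z;dh)/W(0)$. The region $|v-a|\ge|a|/2$ gives $C/M$. In the region $|v-a|<a/2$ we have $\tilde W(v)/W(0)\le2+a^\be(1+|v-a|)^{-\be}$. There the integral is at most $C(1+a^\be)/M$, and also at most $Ca^{-\be}$ by the form of the $v$-marginal. This proves \eqref{tight}.

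Choose $M$ large and then $r_0$ small. Proposition \ref{pker}(ii), applied to $\Delta_jm$, gives $\|\Delta_jm\|_W\le2\|Q^\star H^\star\Delta_jm\|_W$. Since $\Delta_jH^\star m=\Delta_je$, we get
\begin{equation}\label{S0}
\|\Delta_jm\|_W\le Cr_j\|\Delta_je\|_W+Cr_j\|[\Delta_j,H^\star]m\|_W .
\end{equation}

{\em Step 3.} By \eqref{NA} the commutator in \eqref{S0} has norm at most $Cr_j^{\theta-1}$, which proves \eqref{S1}. Sum \eqref{S1} over $j$, use $\|m\|_W\le\sum\|\Delta_jm\|_W$, and absorb $Cr_0^\theta\|m\|_W$. This gives \eqref{S2} for $s=0$.

Next,
\[
\|[\Delta_j,H^\star]\Delta_im\|_W\le Cr_j^{-1}r_i^\theta\|\Delta_im\|_W .
\]
For $i\le j+3$ this is the preceding bound. For $i\ge j+4$ we have $\Delta_j\Delta_i=0$ and $\varphi_i^1*H=0$, so it follows by commuting $H^\star$ with the convolution by $\varphi_i^1$. The same commutation shows that $H^\star I_rm\to H^\star m$ as $r\to0$, so we may sum over $i$. The last term in \eqref{S0} is then at most $C\sum_ir_i^\theta\|\Delta_im\|_W<\infty$. Multiplying by $r_j^\theta$, summing and absorbing gives \eqref{S2} for $s=\theta$.

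\medskip
The martingale problem for $\LC$ has a solution, because its coefficients are bounded and continuous (\cite{EK}, Chapter 4, Section 5). By \eqref{S2} the resolvent measures of a solution are determined by its initial law for all large $\la$. Hence so are its one-dimensional distributions. Uniqueness of these for every initial law implies well-posedness and the Markov property (\cite{EK}, Chapter 4, Theorems 4.2 and 4.6). We denote the resulting process by $(Y,V)$, its resolvent by $G_\la$, and put $G=G_0$. By \eqref{S2}, $G_\la^\star m$ is absolutely continuous for every finite $m$.

From now on $r_0$ is fixed, and constants may depend on it. For a given level $t$ put
\[
W_r(u)=1+(r^{1/\be}+|u-t|)^{-\be},\qquad \|m\|_r=\|m\|_{W_r},\qquad r\ge0 .
\]
Estimates valid for all $W\in\WC$ extend to $W_0$ by monotone convergence, and \eqref{W1} gives
\begin{equation}\label{W2}
\|\psi_{[r]}*m\|_0\le C_\psi\|m\|_r .
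\end{equation}

\begin{prop}\label{pdual}
Let $-\LC^\star m=\sigma+e$, where $\sigma$ is a finite signed measure and $m$ is absolutely continuous with $\|m\|_0<\infty$. If $|g|\le W_0$ and $G|g|\le1$, then
\[
|(g,m)-(Gg,\sigma)|\le C\sum_jr_j^{1+s}\|\Delta_je\|_0
\]
with $s=0$. If moreover $g$ is bounded and $|\varphi_j^1*g|\le r_j^\theta W_0$ for all $j$, one can take $s=\theta$.
\end{prop}

\Pf Put $m'=m-G_\la^\star(\la m+\sigma)$ and $g'=g+\la Gg$. Then $(\la-\LC^\star)m'=e$ and $G_\la g'=Gg$. Therefore $(g',m')=(g,m)-(Gg,\sigma)$. As $|g'|\le CW_0$, the first claim follows from \eqref{S2}. Again by \eqref{S2},
\[
|\varphi_j^1*Gg(z)|=|(g',G_\la^\star(\varphi_j^1*\delta_z))|\le Cr_jW_0(u).
\]
In the second case we thus have $|\varphi_j^1*g'|\le Cr_j^\theta W_0$. Since $m'$ is absolutely continuous, $(g',m')=\sum_j(\varphi_j^1*g',\Delta_jm')$, and \eqref{S2} with $s=\theta$ applies.

\section{Double-scaled random walks and their Green measures}

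Let $0<\ga\le\min(\theta,\ga_*)$. The difference between the frozen generators of the walk and of the limit is
\[
D^\tau(z)=\tau^{-1}(p(z)_{[\tau]}-\delta_0)-A(z).
\]
Denote the marginals of $p$ by $p^Y,p^V$. We use three conditions, required for all $z,z'$, $\tau\le1$ and $a\ge0$.

\medskip\noindent{\bf (B1)} $\langle D^\tau(z)\rangle\le C\tau^\ga$.

\noindent{\bf (B2)} $\langle D^\tau(z)-D^\tau(z')\rangle\le C\tau^\ga\rho(z-z')^\theta$.

\noindent{\bf (B3)} $|p(z)-p(z')|(v\ge a)\le C(1+a)^{-\be}\rho(z-z')^\theta$, and for every $y$
\[
\sup_z\|p^Y(z)^{*n}*(\delta_y-\delta_0)\|\to0,\qquad n\to\infty .
\]

The second part of (B3) excludes lattice jumps, for which convergence in total variation is impossible.

In the case \eqref{axes} all three conditions follow from tail estimates. Let $q$ be a finite signed measure, symmetric in $y$, and $\nu$ a signed measure of the form \eqref{axes}. Denote by $M(q,\nu)$ the least $M\ge|\nu|(\rho>1)$ such that
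\begin{gather}
|q^Y-\nu^Y|(|y|^\al>n)+|q^V-\nu^V|(v^\be>n)\le Mn^{-1-\ga},\quad n\ge1,\label{T1}\\
|q|(|y|^\al\ge n,\ v^\be\ge n')\le M(1+n)^{-\ga}(1+n')^{-1},\quad n,n'\ge0,\label{T2}
\end{gather}
and, for all $R\ge1$,
\begin{equation}\label{T3}
\begin{aligned}
\Big|\int_{|y|\le R}y_iy_l\,(q^Y-\nu^Y)(dy)\Big|&\le M&&\text{if }\ga=2/\al-1,\\
\Big|\int_{v\le R}v\,(q^V-\nu^V)(dv)\Big|&\le M&&\text{if }\ga=1/\be-1 .
\end{aligned}
\end{equation}
Conditions \eqref{T1} and \eqref{T2} are quantitative forms of the assumptions of \cite{Ko} on the marginals and on their dependence. The borderline condition \eqref{T3} is the analog of Ibragimov's truncated moment condition \cite{Ib}.

\begin{prop}\label{ptails}
Let $\nu$ be of the form \eqref{axes} with $S$ bounded. If $M(p(z),\nu(z))\le C$, then (B1) holds. If also $M(p(z)-p(z'),\nu(z)-\nu(z'))\le C\rho(z-z')^\theta$, then (B2) and (B3) hold.
\end{prop}

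\Pf Let $g$ be as in the definition of $\langle\cdot\rangle$. We may take it even in $y$. For (B1) and (B2) it suffices to show that, for $n\ge1$,
\[
\Big|\int(g(\Lambda_{1/n}h)-g(0))(q-\nu)(dh)\Big|\le CMn^{-1-\ga}(1+a)^{-\be}.
\]
Write $g-g(0)=[g(y,0)-g(0)]+[g(0,v)-g(0)]+g_{12}$. The last term vanishes on the axes and for $v<a$, and $|g_{12}|\le C\min(1,|y|^2)\min(1,v)$. By \eqref{T2} it contributes at most
\[
CM\int_0^1\!\!\int_0^1(ns^{\al/2})^{-\ga}\,(n\max(s',a)^\be)^{-1}ds\,ds',
\]
which is of the required order. The brackets involve only the marginals. If $a>1$, the first one vanishes and \eqref{T1} bounds the second. If $a\le1$, use \eqref{T1} for $|y|^\al>n$ and $v^\be>n$, and Taylor's formula in the complementary regions. Summing \eqref{T1} over dyadic shells bounds the contribution of the remainders $|y|^3n^{-3/\al}$ and $v^2n^{-2/\be}$ by $CMn^{-1-\ga}$. It does the same for the main terms $y_iy_ln^{-2/\al}$ and $vn^{-1/\be}$, except in the borderline cases, where \eqref{T3} applies.

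The first part of (B3) is contained in \eqref{T2}. For the second, let $\bar\nu$ be the normalized restriction of $\nu^Y(z)$ to $\{|y|>1\}$. Integrating by parts along rays bounds its Fourier transform by $C\int\min(1,|(\xi,s)|^{-1})\,ds\le C|\xi|^{-1/2}$. So for $l=2d+4$ the laws $\bar\nu^{*l}$ have uniformly Lipschitz densities. They are also tight, hence $\|\bar\nu^{*l}*(\delta_y-\delta_0)\|\to0$ as $y\to0$, uniformly in $z$. For large $n$, \eqref{T1} shows that $p^Y(z)$ gives mass at least $c/n$ to $\{|y|^\al>n\}$, and that its normalized restriction to this set is within $Cn^{-\ga}$ of $\bar\nu_{[n]}$. Among $k$ independent steps at least $l$ fall in this set, with probability tending to one as $k\to\infty$. Thus the upper limit in (B3) is at most $Cn^{-\ga}+\sup_z\|\bar\nu^{*l}*(\delta_{yn^{-1/\al}}-\delta_0)\|$. Now let $n\to\infty$.

\begin{remark}
Independent jumps and waiting times satisfy these assumptions with $\ga=\min(\theta,\ga_*)$ if their laws coincide with $\nu^Y(z)$, $\nu^V(z)$ outside a fixed ball and are Lipschitz in $z$ in total variation. For general $\nu$, Taylor's formula gives (B1) and (B2) with the same $\ga$ if $p(z)=\nu(z)$ outside a fixed ball and $p$ has the same regularity.
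\end{remark}

Assume (B1) from now on. Applied to smooth cutoffs, it gives
\begin{equation}\label{ptail}
p(z;\rho>n)\le C/n\quad(n>0),\qquad p(z;v^\be>n)\ge c/n\quad(n\ge n_0).
\end{equation}
For $t\le T$ define the stopped Green measure
\[
\mu=\tau\sum_{n\ge0}P\big((Y^\tau,V^\tau)(n)\in\cdot\,,\ V^\tau(n)\le t+2\big).
\]
Let $\pi$ be the law of the first position of the chain in $\{u>t+2\}$, and put $\sigma=\delta_{z_0}-\pi$ and $R(z)=p(z)_{[\tau]}$. Then
\begin{equation}\label{eqmu}
\mu=R^\star\mu+\tau\sigma,\qquad -\LC^\star\mu=\sigma+D^{\tau\star}\mu .
\end{equation}
By \eqref{ptail} each step jumps over a time strip of width $a$ with probability at least $c\tau/(a^\be+\tau)$. So such a strip has $\mu$-measure at most $C(a^\be+\tau)$, and
\begin{equation}\label{log}
\|\mu\|_r\le C\ln(2/r),\qquad \tau\le r\le1 .
\end{equation}

We have $D^\tau=r^{-1}(D^{\tau/r})_{[r]}$. Apply Proposition \ref{pker} to the kernel $D^\tau*\varphi_j^1$, with $r_j\ge\tau$. This gives
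\begin{equation}\label{D1}
\|\Delta_jD^{\tau\star}\mu\|_W\le Cr_j^{-1}(\tau/r_j)^\ga\|\mu\|_W,
\end{equation}
and, under (B2),
\begin{equation}\label{D2}
\|\Delta_jD^{\tau\star}\mu\|_W\le Cr_j^{-1}(\tau/r_j)^\ga\big(\|\Delta_j\mu\|_W+r_j^\theta\|\mu\|_W\big).
\end{equation}

In the rest of this section and in the next one $\tau$ is small. Let $\ka=r_J$ be the smallest $r_j$ with $r_j\ge K_0\tau$, where the constant $K_0\ge2$ is chosen in the next proof. Put
\[
\ve=\ve(\tau)=\tau^\ga\ \text{ if }\ga<\theta,\qquad \ve(\tau)=\tau^\ga\ln(2+1/\tau)\ \text{ if }\ga=\theta .
\]
Then
\begin{equation}\label{sum}
\sum_{j\le J+1}r_j^\theta(\tau/r_j)^\ga+\tau^\theta\ln(1/\tau)\le C\ve .
\end{equation}

\begin{prop}\label{preg}
Assume (B1), (B2) and $t=1$. Then $\|\mu\|_\ka\le C$ and $\|\Delta_j\mu\|_\ka\le Cr_j^\theta$ for $j\le J+1$. Moreover,
\begin{equation}\label{strip}
\mu(|u-1|\le a)\le C\tau\ve\,(1+a\ka^{-1/\be}),\qquad a\le r_0^{1/\be}.
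\end{equation}
\end{prop}

\Pf Apply \eqref{S1} to $\mu$, with $e=\la\mu+\sigma+D^{\tau\star}\mu$, and note that $\|\sigma\|_\ka\le4$. If $K_0$ is large, the term $\|\Delta_j\mu\|_\ka$ coming from \eqref{D2} is absorbed. This leaves $\|\Delta_j\mu\|_\ka\le Cr_j^\theta(1+\|\mu\|_\ka)$ for $j\le J+1$.

Take a Schwartz probability density $\psi$ with $\psi*\phi=\psi$. Since $\mu\ge0$,
\[
\|\mu\|_\ka\le C\|\psi_{[\ka]}*\mu\|_\ka\le C\|I_\ka\mu\|_\ka .
\]
Write $I_\ka=I_{r_i}+\sum_{i<j\le J}\Delta_j$. By \eqref{W2} and \eqref{log}, $\|\mu\|_\ka\le C\ln(2/r_i)+Cr_i^\theta(1+\|\mu\|_\ka)$. A large fixed $i$ gives the first two claims.

Let $\vartheta\ge\1_{[-1,1]}$ be a Schwartz function with spectrum in $[-1,1]$. For $i\le J$ put $\Theta(z)=\vartheta((u-1)r_i^{-1/\be})$. Then $I_{r_i}\Theta=\Theta$, and for $j\le i$
\[
|\varphi_j^1*\Theta|\le C(r_i/r_j)^{1/\be}(1+|u-1|r_j^{-1/\be})^{-1}\le C(r_i/r_j)^{1/\be}r_jW_\ka .
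\]
Consequently
\[
(\Theta,\mu)=\sum_{j\le i}(\varphi_j^1*\Theta,\Delta_j\mu)\le C\ka\,(r_i/\ka)^{1/\be}\sum_{j\le J}r_j^\theta(\ka/r_j)^{1/\be-1}.
\]
As $\ga\le1/\be-1$, \eqref{strip} follows from \eqref{sum}.

\begin{theorem}\label{tgreen}
Let $g$ vanish for $u>t$, with $|g|\le W_0$ and $G|g|\le1$. Then
\[
|(g,I_\ka\mu)-Gg(z_0)|\le C\ve
\]
in each of the following cases:

(i) (B1) and (B2) hold and $t=1$;

(ii) (B1) holds, $\ga<\theta$, $g$ is bounded and $|\varphi_j^1*g|\le r_j^\theta W_0$ for all $j$.
\end{theorem}

\Pf Put $m=I_\ka\mu$, so that $\|m\|_0\le C\|\mu\|_\ka$. By \eqref{eqmu}, $-\LC^\star m=\sigma+e_1+e_2+e_3$ with
\[
e_1=(I_\ka-1)\sigma,\qquad e_2=I_\ka D^{\tau\star}\mu,\qquad e_3=[I_\ka,\LC^\star]\mu .
\]
Since $Gg=0$ for $u>t$, we have $(Gg,\sigma)=Gg(z_0)$. It remains to estimate the sum in Proposition \ref{pdual}, with $s=0$ in case (i) and $s=\theta$ in case (ii). By \eqref{W2} we have $\|\Delta_je\|_0\le C\|\Delta_je\|_{r_j}$ for any $e$.

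The block $\Delta_je_1$ vanishes for $j<J$. For $j\ge J$ its norm $\|\cdot\|_0$ is at most $C\|\sigma\|_{r_j}$, which is $O(1)$ in case (i) and $O(1/r_j)$ in case (ii). The contribution is $O(\ka^\theta)$ in both cases.

The block $\Delta_je_2$ vanishes for $j\ge J+2$. For $j\le J+1$ its norm is at most $Cr_j^{\theta-1}(\tau/r_j)^\ga$ in case (i), by \eqref{D2} and Proposition \ref{preg}. In case (ii) it is at most $Cr_j^{-1}(\tau/r_j)^\ga\ln(2/r_j)$, by \eqref{D1} and \eqref{log}. The contribution is $O(\ve)$.

Finally, for $j\le J+1$ we have $\Delta_je_3=[I_\ka,(A*\varphi_j^0)^\star]\mu$, of norm at most $Cr_j^{-1}\ka^\theta\|\mu\|_\ka$. For $j\ge J+2$ we have $\Delta_jI_\ka=0$, so that $\Delta_je_3=-[\Delta_j,(A*\varphi_j^1)^\star]m$, of norm at most $Cr_j^{\theta-1}\|\mu\|_\ka$. The contribution is $O(\tau^\theta\ln(1/\tau))$ in both cases.

\medskip
The next result controls the spatial frequencies above the scale of a single jump.

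\begin{prop}\label{phigh}
Assume (B1)--(B3) and $t=1$. There is a constant $L\ge1$ such that the measure $\zeta=(\delta_0-\phi^Y_{[\ka]})\otimes\phi^V_{[L\ka]}$ satisfies $\|\zeta*\mu\|_\ka\le C\tau^\theta$.
\end{prop}

\Pf We use the weight $W=W_{L\ka}$, which is comparable to $W_\ka$, and put $\ell=(L\ka)^{1/\be}$. Splitting the integral at $|v|=|u-1|/2$ shows that
\begin{equation}\label{W3}
N_W(K)\le C\sup_{a\ge0}(1+a)^\be|K|(|v|\ge a\ell),
\end{equation}
with $C$ independent of $L$ as long as $L\ka\le1$. Thus $N_W(R(z))\le C$ and $N_W(R(z)-R(z'))\le C\rho(z-z')^\theta$. Also $N(\rho^\theta\zeta)\le C_L\tau^\theta$.

Let $R_n(z)$ be the law of the displacement in $n$ steps from $z$. Iterate the first equation in \eqref{eqmu} and commute $\zeta$ with $R^\star$ at each step. We get
\[
\|\zeta*\mu-R_n^\star(\zeta*\mu)\|_W\le C_{n,L}\tau^\theta .
\]
The measure $\zeta'=(\delta_0-\phi^Y_{[2\ka]})\otimes\phi^V_{[L\ka/2]}$ satisfies $\zeta'*\zeta=\zeta$ and $N(\zeta')\le C$. So it suffices to arrange that $N_W(\zeta'*R_n(z))\le1/2$ for all $z$.

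By \eqref{ptail},
\[
|\zeta'*R_n(z)|(|v|\ge a\ell)\le C(1+a)^{-1}+C_nL^{-1}a^{-\be}.
\]
To bound the total mass, first replace $R_n(z)$ by $R(z)^{*n}$. By (B3) this costs at most $C\sum_{k<n}\int\min(1,\rho^\theta)\,dR(z)^{*k}$, which tends to zero with $\tau$, uniformly in $z$. Then suppress the time displacement. This costs at most $Cn\int\min(1,v/\ell)\,dR(z)\le Cn/L$. What remains is at most
\[
C\int|\phi^Y_{[2\ka/\tau]}(y)|\,\|p^Y(z)^{*n}*(\delta_y-\delta_0)\|\,dy .
\]
As $K_0\le\ka/\tau<2K_0$, this tends to zero as $n\to\infty$, uniformly in $z$ and $\tau$. In \eqref{W3} use the tail bound for $a>a_0$ and the total mass for $a\le a_0$. Choosing $a_0$, $n$ and $L$ large, in this order, and then $\tau$ small, we get the required bound.

\section{Subordination by hitting times}

Let $(Y,V)$ start at $z_0$, and put
\[
Z(t)=\inf\{s:V(s)>t\},\qquad X_0(t)=Y(Z(t)-),\qquad X_1(t)=Y(Z(t)).
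\]
In this section (B1) and (B2) hold, $t=1$, $\iota\in\{0,1\}$, and $f$ is a Borel function on $\R^d$ with $\|f\|\le1$. For a function $\Phi$ on $\R^{d+1}$ define
\begin{gather*}
\Gamma\Phi(z,h)=\Phi(x+\iota y,u)-\Phi(x+\iota y,u+v),\\
B\Phi(z)=\int\Gamma\Phi(z,h)\,\nu(z;dh),\qquad B^\tau\Phi(z)=\tau^{-1}\int\Gamma\Phi(z,h)\,R(z;dh).
\end{gather*}
Let $\Phi_{f,s}(z)=f(x)\1_{u\le s}$, so that $\Gamma\Phi_{f,s}=f(x+\iota y)\1_{u\le s<u+v}$. Summing over the step that crosses $s$ gives
\begin{equation}\label{disc}
(B^\tau\Phi_{f,s},\mu)=Ef(X^\tau_\iota(s)),\qquad 0\le s\le3,
\end{equation}
and the left side is bounded by one for all $s$.

We write $\Phi=\Phi_{f,1}$ and set $B\Phi=0$ on $\{u=1\}$. Then $|B\Phi|\le CW_0$. The compensation formula for the jumps of $(Y,V)$ gives, as in \cite{MSt}, that $G|B\Phi|\le1$ and
\begin{equation}\label{cont}
GB\Phi(z_0)=E\big[f(X_\iota(1));\ V(Z(1)-)<1<V(Z(1))\big].
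\end{equation}

\begin{prop}\label{plast}
$|(B^\tau I_\ka\Phi,\mu)-(B\Phi,I_\ka\mu)|\le C\ve$.
\end{prop}

\Pf By (A), $|\nu(z)-\nu(z')|(v>a)\le C\rho(z-z')^\theta a^{-\be}$. Hence
\[
|I_\ka B\Phi-BI_\ka\Phi|(z)\le C\int|\phi_{[\ka]}(h)|\rho(h)^\theta W_0(u+v)\,dh\le C\ka^\theta W_\ka(u),
\]
and the $\mu$-integral of this is $O(\tau^\theta)$. It remains to estimate
\[
(B^\tau-B)I_\ka\Phi(z)=\sum_{j\le J}\Xi_j(z,z),\qquad \Xi_j(z',z)=D^\tau(z')\big[\Gamma\Delta_j\Phi(z,\cdot)\big].
\]
Put $a=|1-u|r_j^{-1/\be}$. The function $h\mapsto\Gamma\Delta_j\Phi(z,\Lambda_{r_j}h)$ has derivatives of orders $0,\dots,3$ bounded by $C$. For $v\le a/2$ they are bounded by $C(1+a)^{-1}$. Indeed, both time arguments then lie on the same side of the level $1$, at rescaled distance at least $a/2$ from it. Replacing the indicator in $\Phi$ by its value on that side causes an error $O((1+a)^{-1})$ and makes $\Gamma$ vanish. Therefore \eqref{cut}, (B1) and (B2) give
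\begin{align*}
|\Xi_j(z',z)|&\le C(\tau/r_j)^\ga W_{r_j}(u),\\
|\Xi_j(z',z)-\Xi_j(z'',z)|&\le C(\tau/r_j)^\ga\rho(z'-z'')^\theta W_{r_j}(u).
\end{align*}
For fixed $z'$ the function $\Xi_j(z',\cdot)$ is unchanged by the convolution with $\varphi_j^1$. So $\bar\Xi_j(z)=\Xi_j(z,z)$ satisfies $|\bar\Xi_j-\varphi_j^1*\bar\Xi_j|\le C(\tau/r_j)^\ga r_j^\theta W_\ka$, and
\[
|(\bar\Xi_j,\mu)|\le C(\tau/r_j)^\ga\big(\|\varphi_j^1*\mu\|_\ka+r_j^\theta\|\mu\|_\ka\big).
\]
Proposition \ref{preg} and \eqref{sum} complete the proof.

\begin{prop}\label{ptime}
For each fixed $L\ge1$,
\[
\big|(B^\tau((\delta_0\otimes\phi^V_{[L\ka]})*\Phi),\mu)-Ef(X^\tau_\iota(1))\big|\le C\ve .
\]
\end{prop}

\Pf The first term equals $\int\phi^V_{[L\ka]}(v)(B^\tau\Phi_{f,1+v},\mu)\,dv$. The range $|v|>r_0^{1/\be}$ contributes $O(\tau)$. For the other $v$ we use \eqref{disc}. The walk can differ at times $1$ and $1+v$ only if some $V^\tau(n)$ lies between them. By \eqref{strip} this has probability at most
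\[
\tau^{-1}\mu(|u-1|\le|v|)\le C\ve(1+|v|\ka^{-1/\be}).
\]
Integration against $|\phi^V_{[L\ka]}|$ gives the claim.

\begin{theorem}\label{tsmooth}
$|E(\phi^Y_{[\ka]}*f)(X^\tau_\iota(1))-Ef(X_\iota(1))|\le C\ve$.
\end{theorem}

\Pf Combine Theorem \ref{tgreen}(i), Proposition \ref{plast}, and Proposition \ref{ptime} for $L=1$ and the function $\phi^Y_{[\ka]}*f$. This gives the estimate with $GB\Phi(z_0)$ in place of $Ef(X_\iota(1))$. Taking $f=1$ and $\tau\to0$ shows that the event in \eqref{cont} has probability one. So these two quantities coincide.

\section{Rates of convergence for position dependent CTRW}

We can now prove the main result. Recall that $\ve(\tau)=\tau^\ga$ for $\ga<\theta$ and $\ve(\tau)=\tau^\ga\ln(2+1/\tau)$ for $\ga=\theta$.

\begin{theorem}\label{main}
Assume (A), (B1) and (B2), with $0<\ga\le\min(\theta,\ga_*)$. Let $\iota\in\{0,1\}$, $x_0\in\R^d$, $0<t\le T$ and $\tau>0$.

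(i) If $\|f\|\le1$ and $|f(x)-f(x')|\le|x-x'|^{\al\theta}$, then
\[
|Ef(X^\tau_\iota(t))-Ef(X_\iota(t))|\le C\ve(\tau/t^\be).
\]

(ii) If (B3) holds as well, then
\[
\|\Law X^\tau_\iota(t)-\Law X_\iota(t)\|\le C\ve(\tau/t^\be).
\]
\end{theorem}

\Pf Apply $\Lambda_{t^{-\be}}$ to the state space. This replaces $t$ by $1$, $\tau$ by $\tau/t^\be$, and the data by $p(\Lambda_{t^\be}z)$ and $\nu(\Lambda_{t^\be}z)$. All H\"older constants are multiplied by $t^{\be\theta}\le T^{\be\theta}$, and the other assumptions are unchanged. So we may take $t=1$. We may also take $\tau$ small, since otherwise the bounds are trivial.

Put $f'=f-\phi^Y_{[\ka]}*f$. By Theorem \ref{tsmooth} it suffices to show that $|Ef'(X^\tau_\iota(1))|\le C\ve$. In case (i) this is clear, because $\|f'\|\le C\ka^\theta$.

In case (ii) let $f$ be Borel with $\|f\|\le1$, and take $L$ and $\zeta$ from Proposition \ref{phigh}. By Proposition \ref{ptime} applied to $f'$,
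\[
Ef'(X^\tau_\iota(1))=(B^\tau(\zeta*\Phi),\mu)+O(\ve).
\]
By \eqref{ptail}, $|B^\tau\Phi|\le CW_\ka$. By the first part of (B3),
\[
|B^\tau(\zeta*\Phi)-\zeta*B^\tau\Phi|(z)\le C\int\rho(h)^\theta W_\ka(u+v)\,|\zeta|(dh)\le C\tau^\theta W_\ka(u).
\]
Hence $|(B^\tau(\zeta*\Phi),\mu)|\le C\|\zeta*\mu\|_\ka+C\tau^\theta\|\mu\|_\ka\le C\tau^\theta$, which completes the proof.

\begin{corollary}\label{cormain}
Let $\nu$ be of the form \eqref{axes}, with $S,w$ bounded, Lipschitz in $z$ and nondegenerate as stated there. Let $0<\ga\le\ga_*$ and
\[
M(p(z),\nu(z))\le C,\qquad M(p(z)-p(z'),\nu(z)-\nu(z'))\le C|z-z'| .
\]
Then \eqref{intro} holds.
\end{corollary}

\Pf Take $\theta=\min(1,1/\al)$ in Proposition \ref{ptails} and Theorem \ref{main}. Since $2/\al-1<1/\al$ for $\al>1$, the equality $\ga=\theta$ occurs only for $\ga=1$.

\medskip
For smooth test functions no regularity of $p$ in the position is needed.

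\begin{theorem}\label{tweak}
Assume only (A) and (B1), with $\ga<\theta$ and $\ga\le\ga_*$. If the derivatives of $f$ of orders $0,\dots,3$ are bounded by one, then
\[
\sup_{x_0}\sup_{0\le t\le T}|Ef(X_1^\tau(t))-Ef(X_1(t))|\le C\tau^\ga .
\]
\end{theorem}

\Pf Let $\chi(u)$ be smooth, equal to $1$ for $u\ge0$ and to $0$ for $u\le-1$. Put $g=\chi\1_{u\le t}\LC f$. The mean time that $V$ spends in $[-1,t]$ is bounded, so $G|g|\le C$. Optional stopping and (B1) give
\[
Ef(X_1(t))=f(x_0)+Gg(z_0),\qquad Ef(X_1^\tau(t))=f(x_0)+(g,\mu)+O(\tau^\ga).
\]
By (A), $|g(z+h)-g(z)|\le C\rho(h)^\theta+C\1_{|v|\ge|u-t|}$. Therefore
\[
\int|\psi_{[r]}(h)|\,|g(z+h)-g(z)|\,dh\le C_\psi r^\theta W_r(u),\qquad r\le1 .
\]
It follows that Theorem \ref{tgreen}(ii) applies to a constant multiple of $g$. It also follows, by \eqref{log}, that $|(g,\mu-I_\ka\mu)|\le C\tau^\theta\ln(1/\tau)$. Together these give the claim.

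\medskip
It remains to show that the orders are optimal.

\begin{theorem}\label{topt}
For all $d,\al,\be$ and $0<\ga\le\ga_*$ there is a walk with constant $p$ that satisfies the assumptions of Corollary \ref{cormain} and has the following property. For both $\iota$, the distance
\[
\Omega(\tau)=\|\Law X^\tau_\iota(1)-\Law X_\iota(1)\|
\]
is not $o(\tau^\ga)$ if $\ga<1$, and is not $o(\tau\ln(1/\tau))$ if $\ga=1$. For $\ga<1$ this is already true of the error for some test function $\cos(\xi x_1)$.
\end{theorem}

\Pf Take $x_0=0$, $S=w=1$ and $p=p^Y\otimes p^V$. For $|y|>R$ and $v>R$, with $R$ large, let the densities be
\[
|y|^{-d-\al}\big(1+\tfrac12|y|^{-\al\ga}\cos\ln|y|\big),\qquad v^{-1-\be},
\]
and let them be constant elsewhere. Conditions \eqref{T1}--\eqref{T3} hold. For \eqref{T3} note that $\int_R^{R'}r^{-1}\cos\ln r\,dr$ is bounded.

For $\xi\ge1$ and $k=\tau^{1/\al}\xi$ put
\[
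a_\tau=\tau^{-1}\int(1-\cos ky_1)\,p^Y(dy),\qquad b_\tau=\tau^{-1}\int(1-e^{-\tau^{1/\be}v})\,p^V(dv).
\]
For $0<\mathrm{Re}\,s<2$, and by analytic continuation for $\mathrm{Re}\,s=2$, $s\ne2$, we have as $k\to0$
\begin{gather*}
\int_{|y|>R}\frac{1-\cos ky_1}{|y|^{d+s}}\,dy=c(s)k^s+\mathrm{const}\cdot k^2+O(k^4),\\
c(s)=\frac{\pi^{d/2}\,\Gamma(1-s/2)}{s\,2^{s-1}\,\Gamma((d+s)/2)}\ne0 .
\end{gather*}
Put $s=\al(1+\ga)+i$, $a=c(\al)\xi^\al$ and $b=\Gamma(1-\be)/\be$. Then, with real constants $c',c''$,
\begin{align*}
a_\tau&=a+\tfrac12\tau^\ga\xi^{\al(1+\ga)}\mathrm{Re}(c(s)k^i)+c'\tau^{2/\al-1}\xi^2+O(\tau^{4/\al-1}\xi^4),\\
b_\tau&=b+c''\tau^{1/\be-1}+O(\tau^{2/\be-1}).
\end{align*}
Summing over the number of jumps, as in \cite{MW}, shows that the integral over $t>0$ of $e^{-t}$ times the mean of $\cos(\xi x_1)$ under $\Law X^\tau_\iota(t)$ equals
\[
\frac{b_\tau(1-\iota\tau a_\tau)}{a_\tau+b_\tau-\tau a_\tau b_\tau}.
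\]
For the limit process it equals $b/(a+b)$. For small $\ep>0$ and $1\le\xi\le\tau^{-\ep}$ the difference of the two is
\begin{equation}\label{H}
H_\tau(\xi)=\frac{a(b_\tau-b)-b(a_\tau-a)+\tau ab^2}{(a+b)^2}-\frac{\iota\tau ab}{a+b}+O(\tau^{2\ga}\xi^C).
\end{equation}
By scaling, the total variation distance at time $t$ is $\Omega(\tau/t^\be)$, and \eqref{intro} bounds it for all $t>0$.

Let $\ga<1$. By \eqref{H}, $\tau^{-\ga}H_\tau(1)$ is a convergent term plus a nonzero multiple of $\mathrm{Re}(c(s)\tau^{i/\al})$. So it does not tend to zero. If the error at time one were $o(\tau^\ga)$ for every function $\cos(\xi x_1)$, $\xi>0$, then scaling and dominated convergence would give $H_\tau(1)=o(\tau^\ga)$, a contradiction.

Let $\ga=1$, so that $\al\le1$ and $\be\le1/2$. If $\ep$ is small enough, \eqref{H} gives, uniformly for $1\le\xi\le\tau^{-\ep}$,
\[
\tau^{-1}H_\tau(\xi)=-\frac{b}{2c(\al)^2}\,\mathrm{Re}(c(s)\tau^{i/\al}\xi^i)+\mathrm{const}+O(\xi^{-\al}).
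\]
Hence
\[
\Big|\int_1^{\tau^{-\ep}}H_\tau(\xi)\,\xi^{-1-i}d\xi\Big|\ge c\tau\ln(1/\tau).
\]
The functions $f_\tau(x)=\int_1^{\tau^{-\ep}}\cos(\xi x_1)\xi^{-1-i}d\xi$ are bounded uniformly in $x$ and $\tau$. To see this, replace the cosine by $1$ for $\xi<1/|x_1|$ and integrate by parts for larger $\xi$. Testing with $f_\tau$ gives
\[
\int_0^\infty e^{-t}\,\Omega(\tau/t^\be)\,dt\ge c\tau\ln(1/\tau).
\]
By dominated convergence this excludes $\Omega(\tau)=o(\tau\ln(1/\tau))$.

\begin{remark}
The exponent $\ga_*$ cannot be exceeded by tail assumptions alone. Omit the oscillating term in the example. Then $c',c''\ne0$ for large $R$, and if $\ga_*<1$, \eqref{H} shows that the error is not $o(\tau^{\ga_*})$. Moreover, for no walk satisfying (A), (B1), (B2) does $X_0^\tau(1)$ converge in total variation faster than $\tau$. Indeed, it has an atom of mass at least $c\tau$ at $x_0$, while $X_0(1)$ has a density by Theorem \ref{tsmooth}.
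\end{remark}

\begin{remark}
Optimality refers to the class of walks with a given $\ga$. For particular walks with $\ga=1$, such as those with exact power tails, we do not decide between $\tau$ and $\tau\ln(1/\tau)$. Nor do we know whether the logarithm is needed for $\ga=\theta<1$, a case that does not arise for Lipschitz data.
\end{remark}

For $\nu$ of the form \eqref{axes} and $\iota=1$, Theorem \ref{tweak} supplies the optimal rate in the main theorem of \cite{Ko} for every $\ga<1$, $\ga\le\ga_*$, with one derivative of the coefficients instead of three. Corollary \ref{cormain} extends it to all bounded Borel test functions and to $\ga=1$. For constant $p$, Theorem \ref{main} gives rates for the marginal distributions in the symmetric cases of the limit theorems of \cite{MS} and \cite{BMS}.

\end{document}
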